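\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
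\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ev}{ev}

\title{Abelian varieties and the classification of resonance of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aprodu and Spiridon asked which resonance varieties come from vector bundles. We answer this question up to isomorphism for normal varieties, and up to birational equivalence in general. A normal projective variety is the resonance of a vector bundle if and only if it is a reduced fibre product $\bP(\cG)\times_A\bP(\cF)$, where $\cG$ and $\cF$ are coherent sheaves on an abelian variety $A$ and the non-zero fibres of $\cG$ have dimension at least two. The birational types of components are exactly the products of a subvariety of an abelian variety with a projective space of positive dimension. All these varieties are realized by stable rank-two bundles on curves, with control of the scheme structure on the associated linear section of the Grassmannian. In particular, every singularity occurs on such a section.
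\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional complex vector space and let $K\subseteq\bigwedge^2V$ be a subspace, with annihilator $K^\perp\subseteq\bigwedge^2V^\vee$. The scheme
\[
\GG(V,K):=\Gr_2(V^\vee)\cap\PP K^\perp
\]
parametrizes lines in $\PP V^\vee$, and their union is the \emph{resonance variety} $\RR(V,K)$. It is the projectivized support of the \emph{Koszul module} $W(V,K)$, see \cite{PS}.

Pairs of geometric origin tend to have special resonance. If $K^\perp$ is the kernel of the cup product on the first cohomology of a compact K\"ahler manifold or of an arrangement complement, then $\RR(V,K)$ is a finite union of disjoint linear spaces \cite{DPS}. This gives a useful restriction on their fundamental groups.

A vector bundle $E$ on a smooth projective variety $X$ also defines a pair \cite{AFRW}, namely
\[
V=H^0(X,E)^\vee,\qquad K^\perp=\ker\big(\textstyle\bigwedge^2H^0(X,E)\to H^0(X,\bigwedge^2E)\big).
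\]
We write $\GG(E)$ and $\RR(E)$ in this case. The variety $\RR(E)$ need not be linear, but it is partitioned by the linear systems of the saturated subpencils of $E$ \cite[Proposition 6.1]{AFRS}. Aprodu and Spiridon \cite{AS} showed that this partition is given, on the strata of a stratification, by morphisms to Quot schemes. They computed the resonance of rank-two bundles on $\PP^1$, and Spiridon \cite{Sp} treated elliptic curves. The guiding problem of \cite{AS} is the following.

\begin{ques}\label{ques:main}
Which resonance varieties are of the form $\RR(E)$?
\end{ques}

For the broader problem of describing the resonance of arbitrary pairs, see \cite[Question 3.4]{Fa}.

\medskip

We show that Question \ref{ques:main} is governed by coherent sheaves on abelian varieties. Given two such sheaves $\cG,\cF$ on $A$, we call the variety
\[
\RR(\cG,\cF):=\big(\bP(\cG)\times_A\bP(\cF)\big)\big|_{\{z\,:\ \dim\cG(z)\ge2\}},
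\]
with its reduced structure, an \emph{abelian Segre scroll}. The main result, Theorem \ref{thm:classification}, says that every abelian Segre scroll is the resonance of a vector bundle, and that every normal resonance variety of a vector bundle is an abelian Segre scroll. Without normality, the components of the varieties $\RR(E)$ are birationally exactly the products $Y\times\PP^k$, where $k\ge1$ and $Y$ is a subvariety of an abelian variety.

The local and the global answers are thus very different. Every singularity appears on some $\GG(E)$, see Corollary \ref{cor:murphy}. On the other hand, a smooth connected $\RR(E)$ of irregularity zero is $\PP^a\times\PP^b$, see Corollary \ref{cor:regular}.

The classification concerns isomorphism classes. We also prove that the embedding of a normal $\RR(E)$ is a linear projection of a Segre map, and that all sufficiently positive complete Segre embeddings occur. We do not determine which of the remaining embeddings occur.

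\medskip

The paper is organized as follows. Section \ref{sec:prelim} collects two constructions with coherent sheaves.

In Section \ref{sec:picard} we parametrize the resonance of a bundle over the Picard scheme. On a curve, and over a fixed line bundle $L$, our maps are the maps $\theta_L$ and $\tau_L$ of \cite[Section 4]{AS}. Assembling them into finite morphisms gives the necessary conditions, Theorems \ref{thm:structure} and \ref{thm:mobile}.

Section \ref{sec:FM} proves the converse, Theorem \ref{thm:realization}. The bundle is built from the Fourier--Mukai transforms \cite{Mu} of $\cG$ and $\cF$. The idea of multiplying sections after opposite twists by $\Pic^0(A)$ goes back to Mumford and Kempf, see \cite{Ke}, \cite{PP}. The key point here is that the bundle has no subpencils besides the prescribed ones.

In Section \ref{sec:curves} we show that the pair of any vector bundle is also the pair of a stable rank-two bundle on a curve, Theorem \ref{thm:curves}.

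Section \ref{sec:class} contains the classification and a comparison with arbitrary pairs. The examples used there show, in passing, that the regularity of a Koszul module can be doubly exponential in $\dim V$.

\medskip

We work over $\CC$, with the following conventions.
\begin{itemize}
\item[-] Varieties are reduced and projective, possibly reducible or disconnected. The base $X$ of a vector bundle is smooth, connected and of positive dimension. We give $\RR(E)$ its reduced structure and $\GG(E)$ its structure of scheme-theoretic intersection.
\item[-] For a coherent sheaf $\cF$, we denote by $\cF(z)$ its fibre at $z$, put $\bP(\cF)=\Proj\Sym\cF$, and write $\Gr(\cF,2)$ for the scheme of locally free quotients of rank two. The space $\PP V^\vee$ consists of the lines in $V^\vee$.
\item[-] A \emph{subpencil} of $E$ is a line bundle $L$ with $h^0(L)\ge2$, together with a non-zero map $L\to E$. It is \emph{saturated} if this map does not vanish along a divisor.
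\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The sheaf representing global sections}
Let $S$ be a scheme of finite type and $\cH$ a vector bundle on $X\times S$. By \cite[7.7.6]{EGA}, there are a coherent sheaf $Q(\cH)$ on $S$ and a \emph{universal section} of $\cH\otimes Q(\cH)$ which induces isomorphisms
\begin{equation}\label{eq:Q}
\Hom(Q(\cH)_T,\cM)\cong H^0(X\times T,\cH_T\otimes\cM)
\end{equation}
for all $T\to S$ and all coherent sheaves $\cM$ on $T$. In particular, the fibre of $Q(\cH)$ at $z$ is $H^0(X,\cH_z)^\vee$. If $p:X\times S\to S$ is the projection, relative Serre duality gives
\begin{equation}\label{eq:Qdual}
Q(\cH)=R^{\dim X}p_*(\cH^\vee\otimes\omega_X).
\end{equation}

\subsection{Segre scrolls}\label{subsec:scrolls}
For coherent sheaves $\cG,\cF$ on a projective scheme $S$, put
\[
\Sigma(\cG,\cF):=\bP(\cG)\times_S\bP(\cF),\qquad \GG(\cG,\cF):=\Gr(\cG,2)\times_S\bP(\cF).
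\]
The relative Segre map embeds $\Sigma(\cG,\cF)$ in $\bP(\cG\otimes\cF)$, and we denote the restriction of $\cO(1)$ by $\cO(1,1)$. As in the Introduction, $\RR(\cG,\cF)\subseteq\Sigma(\cG,\cF)$ is the reduced preimage of the closed set where $\dim\cG(z)\ge2$. Its non-empty fibres over $S$ are, as sets, products $\PP^a\times\PP^b$ with $a\ge1$ and $b\ge0$.

These three schemes do not change if we twist the sheaves by line bundles, or push them forward by a closed immersion. Finitely many abelian varieties $A_i$ embed disjointly in the product of $\prod A_i$ with an elliptic curve. Hence a finite disjoint union of abelian Segre scrolls is an abelian Segre scroll, and the same holds for the schemes $\GG(\cG,\cF)$.

\section{Resonance over the Picard scheme}\label{sec:picard}

\subsection{Two finite morphisms}\label{subsec:finite}
Fix a vector bundle $E$ on $X$. Let $S$ be the union of those components of $\Pic(X)$ which contain a subpencil of $E$. The degree of a line bundle mapping non-trivially to $E$ is bounded above, and effective divisors of bounded degree form a bounded family. Thus $S$ is a finite union of translates of $\Pic^0(X)$.

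Choose a Poincar\'e bundle $\cL$ on $X\times S$ and put
\[
\cG_E:=Q(\cL),\qquad \cF_E:=Q(E\otimes\cL^{-1}).
\]
A point of $\Sigma(\cG_E,\cF_E)$ is a triple $(L,[s],[\varphi])$, where $s\in H^0(L)$ and $\varphi:L\to E$ are non-zero. A point of $\GG(\cG_E,\cF_E)$ is a triple $(L,\Lambda,[\varphi])$, where $\Lambda\subseteq H^0(L)$ has dimension two.

The product of the two universal sections lies in $H^0(X,E)\otimes H^0(S,\cG_E\otimes\cF_E)$, so it is a linear map
\[
\nu:V\longrightarrow H^0(S,\cG_E\otimes\cF_E).
\]
A non-zero $\varphi$ is injective on sections. Therefore $\nu$ defines morphisms
\begin{align*}
\theta&:\RR(\cG_E,\cF_E)\longrightarrow\PP V^\vee, &(L,[s],[\varphi])&\longmapsto[\varphi(s)],\\
\tau&:\GG(\cG_E,\cF_E)\longrightarrow\Gr_2(V^\vee), &(L,\Lambda,[\varphi])&\longmapsto\varphi(\Lambda),
\end{align*}
and $\theta^*\cO(1)=\cO(1,1)$.

A $T$-point of $\GG(E)$ is a rank-two subbundle of $V^\vee\otimes\cO_T$ whose evaluation map to $E_T$, on $X\times T$, has zero second exterior power. For the family defining $\tau$, the evaluation map factors through a line bundle. So $\tau$ factors through the scheme $\GG(E)$.

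For $\Lambda\in\GG(E)$, we denote by $L_\Lambda$ the saturation of the rank-one subsheaf generated by $\Lambda$. It is a saturated subpencil of $E$.

\begin{prop}\label{prop:finite}
The morphisms $\theta$ and $\tau$ are finite, with images $\RR(E)$ and $\GG(E)$. The triples with $\varphi$ saturated form an open subset of $\RR(\cG_E,\cF_E)$, which $\theta$ maps bijectively onto $\RR(E)$.
\end{prop}

\begin{proof}
For a non-zero $a\in H^0(E)$, let $D_a$ be the largest effective divisor along which $a$ vanishes. If $f$ is a non-zero rational function, then $fa$ is a regular section exactly when $\operatorname{div}(f)+D_a\ge0$. Hence $[a]\in\RR(E)$ if and only if $h^0(\cO(D_a))\ge2$.

A triple above $[a]$ is determined by $D=\operatorname{div}(s)$. The divisors obtained in this way are those with $0\le D\le D_a$ and $h^0(\cO(D))\ge2$. There are finitely many of them, and there is at least one exactly when $[a]\in\RR(E)$. Moreover, $\varphi$ is saturated exactly when $D=D_a$. Saturation is an open condition, by semicontinuity of the dimension of the zero locus of $\varphi$.

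Likewise, the points above $\Lambda\in\GG(E)$ are given by the subsheaves $L_\Lambda(-D)$, where $D$ is an effective divisor contained in the fixed divisor of $\Lambda\subseteq H^0(L_\Lambda)$. Both morphisms are proper, hence finite.
\end{proof}

\subsection{The components of the resonance}

\begin{thm}\label{thm:structure}
Let $E$ be any vector bundle.
\begin{itemize}
\item[(i)] Every irreducible component of $\RR(E)$ is birational to $Y\times\PP^k$, where $k\ge1$ and $Y$ is an irreducible subvariety of $\Pic^0(X)$.
\item[(ii)] If $\RR(E)$ is normal, then it is an abelian Segre scroll, and $\cO(1)$ corresponds to $\cO(1,1)$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Partition $S$ into finitely many irreducible reduced locally closed subschemes on which $\cG_E$ and $\cF_E$ are locally free. Their non-empty reduced preimages $\Sigma_i\subseteq\RR(\cG_E,\cF_E)$ are fibre products of two projective bundles, the first of positive fibre dimension. Let $\Sigma_i^\circ\subseteq\Sigma_i$ be the open set of saturated triples.

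By Proposition \ref{prop:finite}, $\RR(E)$ is the union of the sets $\theta(\Sigma_i^\circ)$. So an irreducible component $R$ is the closure of one of them. Let $\Gamma$ be the closure of the corresponding $\Sigma_i$, and $Y$ the image of $\Gamma$ in $S$. As $\theta$ is injective on $\Sigma_i^\circ$, the morphism
\begin{equation}\label{eq:Gamma}
\theta:\Gamma\longrightarrow R
\end{equation}
is finite and birational. Since $\Gamma$ is birational to $Y\times\PP^k$ with $k\ge1$, this proves (i).

(ii) Now $R$ is a connected component of $\RR(E)$, and \eqref{eq:Gamma} is an isomorphism by normality. Let $\rho:R\cong\Gamma\to Y$ be the resulting morphism. Fix $z\in Y$, and let $\Sigma_z\cong\PP^a\times\PP^b$ be the whole fibre of $\RR(\cG_E,\cF_E)$ over $z$. We claim that $\Sigma_z\subseteq\Gamma$.

The fibre $\Sigma_z$ is connected and meets $\Gamma$, so $\theta(\Sigma_z)\subseteq R$. The morphism $\rho\circ\theta$ is constant on $\Sigma_z$, because $Y$ contains no rational curves. Its value is $z$, as one sees on $\Sigma_z\cap\Gamma$. Therefore
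\[
\theta(\Sigma_z)\subseteq\rho^{-1}(z)=\theta(\Sigma_z\cap\Gamma).
\]
Since $\theta$ is finite, $\Sigma_z\cap\Gamma$ has the same dimension as the irreducible variety $\Sigma_z$, and the claim follows. Thus $R\cong\Gamma=\RR(\cG_E|_Y,\cF_E|_Y)$. We conclude by taking the disjoint union over all components, as in \S\ref{subsec:scrolls}.
\end{proof}

\begin{cor}\label{cor:regular}
Let $R$ be an irreducible component of $\RR(E)$ whose desingularization has irregularity zero. Then the normalization of $R$ is $\PP^a\times\PP^b$, with $a\ge1$ and $b\ge0$, and $\cO_R(1)$ pulls back to $\cO(1,1)$.
\end{cor}

\begin{proof}
Every rational map from $R$ to an abelian variety is constant. So $Y$ is a point, $\Gamma=\PP^a\times\PP^b$, and \eqref{eq:Gamma} is the normalization.
\end{proof}

\subsection{The scheme structure}
Fixed divisors make $\tau$ non-injective. The following condition excludes them.

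\begin{defn}
The bundle $E$ is \emph{mobile} if, for every $\Lambda\in\GG(E)$, the inclusion $L_\Lambda\to E$ vanishes nowhere and $\Lambda\subseteq H^0(L_\Lambda)$ has no fixed divisor.
\end{defn}

\begin{thm}\label{thm:mobile}
If $E$ is mobile, then $\tau:\GG(\cG_E,\cF_E)\to\GG(E)$ is an isomorphism of schemes.
\end{thm}

\begin{proof}
It suffices to show that $\tau$ is bijective on $T$-points for $T=\Spec B$, with $B$ a finite local $\CC$-algebra, for then $\tau$ is \'etale and bijective. The case $B=\CC$ follows from the proof of Proposition \ref{prop:finite}.

Let $\Lambda_T$ be a $T$-point of $\GG(E)$ with closed point $\Lambda$, and let $e:\Lambda_T\otimes\cO_{X\times T}\to E_T$ be its evaluation map. Let $X^\circ$ be the complement of the base locus of $\Lambda$. That base locus has codimension at least two. On $X^\circ\times T$, the matrix of $e$ locally has a unit entry, and its $2\times2$ minors vanish. Hence its image is a line subbundle $\cM^\circ$, which lifts $L_\Lambda|_{X^\circ}$.

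We extend $\cM^\circ$ to $X\times T$. On an affine open set $U\subseteq X$, write $E=L_\Lambda\oplus E'$. Over $(U\cap X^\circ)\times T$, the subbundle $\cM^\circ$ is the graph of a homomorphism $(L_\Lambda)_T\to E'_T$. This homomorphism is an element of
\[
H^0(U\cap X^\circ,L_\Lambda^{-1}\otimes E')\otimes_\CC B=H^0(U,L_\Lambda^{-1}\otimes E')\otimes_\CC B.
\]
So $\cM^\circ$ extends uniquely to a line subbundle $\cM\subseteq E_T$ lifting $L_\Lambda$. The composite of $e$ with $E_T\to E_T/\cM$ vanishes on $X^\circ\times T$, hence everywhere.

There is a unique $z\in S(T)$ with $\cM\cong\cL_z$, and the isomorphism is unique up to a unit of $B$. By \eqref{eq:Q}, the maps $\Lambda_T\otimes\cO\to\cM\to E_T$ give homomorphisms $z^*\cG_E\to\Lambda_T^\vee$ and $z^*\cF_E\to\cO_T$. They are surjective at the closed point, hence surjective. We obtain a $T$-point of $\GG(\cG_E,\cF_E)$ above $\Lambda_T$.

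Conversely, for any $T$-point above $\Lambda_T$, the map $\varphi$ restricts to $L_\Lambda\to E$ on the closed fibre. So it is the inclusion of a line subbundle containing the image of $e$. This subbundle equals $\cM^\circ$ over $X^\circ\times T$, and hence it is $\cM$. This proves uniqueness.
\end{proof}

\section{Vector bundles with prescribed resonance}\label{sec:FM}

Throughout this section, $A$ is an abelian variety of dimension $g\ge0$ with an ample line bundle $H$, and $\cG,\cF$ are coherent sheaves on $A$ with $\RR(\cG,\cF)\ne\emptyset$. We write $\cG_m=\cG\otimes H^m$ and $\cF_m=\cF\otimes H^m$.

\subsection{The construction}
Let $\widehat A$ be the dual abelian variety, $\cP$ the Poincar\'e bundle on $A\times\widehat A$, and $p,\hat p$ the two projections. We denote by $P_z$ the restriction of $\cP$ to $\{z\}\times\widehat A$, and by $P_x$ its restriction to $A\times\{x\}$. Fix a trivialization of $\omega_{\widehat A}$, and put
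\[
\Phi^\pm(\cH):=R\hat p_*(p^*\cH\otimes\cP^{\pm1}).
\]
We use two results of Mukai \cite[Theorem 2.2, Proposition 3.11]{Mu}.

\begin{thm}[Mukai]\label{thm:mukai}
\textup{(a)} The functors $\Phi^\pm$ are equivalences of derived categories. In particular, the counits
\[
Rp_*(\hat p^*\Phi^\pm(\cH)\otimes\cP^{\mp1})[g]\longrightarrow\cH,
\]
induced by evaluation and the trace $H^g(\cO_{\widehat A})\cong\CC$, are isomorphisms.

\textup{(b)} For an ample line bundle $D$ with associated isogeny $\phi_D:A\to\widehat A$, the bundles $\phi_D^*\Phi^\pm(D)$ are direct sums of line bundles numerically equivalent to $D^{-1}$.
\end{thm}

Take $m\gg0$. By Serre's theorems, applied over $\widehat A$, the sheaves $\cG_m\otimes P_x$ and $\cF_m\otimes P_x$ are globally generated and have no higher cohomology, for all $x$. Hence
\[
M:=\Phi^+(\cG_m),\qquad N:=\Phi^-(\cF_m)
\]
are vector bundles, with fibres $H^0(\cG_m\otimes P_x)$ and $H^0(\cF_m\otimes P_x^{-1})$. The rank of $M$ is at least two, since some fibre of $\cG$ has dimension at least two. Define
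\[
\pi:X:=\bP(M^\vee)\longrightarrow\widehat A,\qquad E:=\cO_X(1)\otimes\pi^*N^\vee.
\]
A point of $X$ is a pair $(x,[u])$ with $0\ne u\in H^0(\cG_m\otimes P_x)$. The line bundles
\[
L_z:=\cO_X(1)\otimes\pi^*P_z,\qquad z\in A,
\]
form a component of $\Pic(X)$. We identify it with $A$, with Poincar\'e bundle $\cL=\cO_X(1)\otimes\pi^*\cP$.

\subsection{The subpencils and the sections of $E$}

\begin{lem}\label{lem:subpencils}
For $m\gg0$, every subpencil of $E$ is isomorphic to some $L_z$.
\end{lem}

\begin{proof}
Write a subpencil as $\cO_X(j)\otimes\pi^*B$, with $B\in\Pic(\widehat A)$. Restriction to a general fibre of $\pi$ shows that $j\in\{0,1\}$. Pushing forward to $\widehat A$, we find:
\begin{itemize}
\item[-] if $j=1$, there are non-zero maps $B\to N^\vee$ and $B^{-1}\to M^\vee$;
\item[-] if $j=0$, then $h^0(B)\ge2$ and there is a non-zero map $B\to M^\vee\otimes N^\vee$.
\end{itemize}
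We show that $B\in\Pic^0(\widehat A)$. This settles the first case and excludes the second.

Fix $m_0$ such that $\cG$ and $\cF$ are quotients of direct sums of copies of $H^{-m_0}$, and put $\ell=m-m_0$. For $m\gg0$, the kernels of these two surjections have no higher cohomology after twisting by any $H^m\otimes P_x$. So $M$ and $N$ are quotients of sums of copies of $\Phi^+(H^\ell)$ and $\Phi^-(H^\ell)$, respectively. Let $\psi=\phi_{H^\ell}=\phi_H\circ[\ell]$. By Theorem \ref{thm:mukai}(b), both $\psi^*M^\vee$ and $\psi^*N^\vee$ embed in sums of line bundles of class $\ell H$.

Let $\beta\in\NS(A)$ be the class of $\phi_H^*B$, so that $\psi^*B$ has class $\ell^2\beta$. Effective divisors on $A$ are nef. Hence $\ell H\pm\ell^2\beta$ are nef in the first case, while $\beta$ and $2\ell H-\ell^2\beta$ are nef in the second. In both cases
\[
\beta\in\tfrac2\ell\,\Delta,\qquad\text{where }\ \Delta:=\{\gamma\in\NS(A)\otimes\mathbf R:\ H+\gamma\text{ and }H-\gamma\text{ are nef}\}.
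\]
The set $\Delta$ is closed, convex and symmetric. It contains no line, because the nef cone contains none. So it is bounded, and $\frac2\ell\Delta$ contains no non-zero lattice point once $\ell$ exceeds a constant depending only on $(A,H)$. Thus $\beta=0$ and $B\in\Pic^0(\widehat A)$.
\end{proof}

\begin{lem}\label{lem:sheaves}
For $m\gg0$ we have $S=A$, $\c G_E\cong\cG_m$ and $\cF_E\cong\cF_m$. Moreover, the map $\nu:V\to H^0(A,\cG_m\otimes\cF_m)$ is an isomorphism.
\end{lem}

\begin{proof}
We have $\pi_*\cL=\hat p^*M^\vee\otimes\cP$ and $\pi_*(E\otimes\cL^{-1})=\hat p^*N^\vee\otimes\cP^{-1}$, compatibly with base change. By \eqref{eq:Qdual} and Theorem \ref{thm:mukai}(a),
\[
Q(\cL)=R^gp_*(\hat p^*M\otimes\cP^{-1})\cong\cG_m,\qquad Q(E\otimes\cL^{-1})=R^gp_*(\hat p^*N\otimes\cP)\cong\cF_m.
\]
These isomorphisms are the counits. So the universal sections correspond to the evaluation maps
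\[
\ev_\cG:\hat p^*M\otimes\cP^{-1}\to p^*\cG_m,\qquad \ev_\cF:\hat p^*N\otimes\cP\to p^*\cF_m.
\]
Since $\RR(\cG,\cF)\ne\emptyset$, some $L_z$ is a subpencil, and $S=A$ by Lemma \ref{lem:subpencils}.

We have $H^0(X,E)=\Hom(M\otimes N,\cO_{\widehat A})$. Under this identification, the product of the universal sections is the multiplication map
\[
\mu:M\otimes N\longrightarrow H^0(A,\cG_m\otimes\cF_m)\otimes\cO_{\widehat A}.
\]
By Serre duality, $V=H^g(\widehat A,M\otimes N)$ and $\nu=H^g(\mu)$.

Consider the following map on $A\times\widehat A$:
\[
\epsilon:=\ev_\cG\otimes\mathrm{id}:\ \cH:=\hat p^*M\otimes\cP^{-1}\otimes p^*\cF_m\longrightarrow p^*(\cG_m\otimes\cF_m).
\]
Take $m$ so large that none of the finitely many non-zero sheaves
\[
\mathcal{T}_i:=\mathcal{T}or_i(\cG_m,\cF_m)=\mathcal{T}or_i(\cG,\cF)\otimes H^{2m},\qquad i\ge0,
\]
has higher cohomology. The source and the target of $\epsilon$ have no higher direct images under $\hat p$, and $\hat p_*\epsilon=\mu$. Hence $\nu=H^g(\epsilon)$.

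On the other hand, the projection formula and Theorem \ref{thm:mukai}(a) give $R^{g-i}p_*\cH\cong\mathcal T_i$, and show that $R^gp_*\epsilon$ is an isomorphism. The direct images under $p$ of the target of $\epsilon$ are sums of copies of $\mathcal T_0$. The Leray spectral sequences for $p$ therefore give $H^g(\epsilon)=H^0(R^gp_*\epsilon)$, which is an isomorphism.
\end{proof}

\begin{thm}\label{thm:realization}
For all $m\gg0$, the bundle $E$ is mobile and
\[
H^0(X,E)^\vee\cong H^0(A,\cG\otimes\cF\otimes H^{2m}).
\]
This space of sections embeds $\RR(\cG,\cF)$ in $\PP H^0(X,E)$ with image $\RR(E)$, and there is an isomorphism of schemes $\GG(E)\cong\GG(\cG,\cF)$.
\end{thm}

\begin{proof}
A non-zero map $L_z\to E$ corresponds to a non-zero linear form on $\cF_m(z)$. Its value at $(x,[u])$ is the composite
\[
H^0(\cF_m\otimes P_x^{-1})\longrightarrow\cF_m(z)\longrightarrow\CC,
\]
after trivializing the fibre of $P_x$ at $z$. By global generation, this value is never zero.

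A two-dimensional subspace $\Lambda\subseteq H^0(L_z)$ corresponds to a surjection $\cG_m(z)\to\Lambda^\vee$. Its base points are the $(x,[u])$ with $u$ in the kernel of the surjection $H^0(\cG_m\otimes P_x)\to\Lambda^\vee$. So the base locus is empty or has codimension two. In view of Lemma \ref{lem:subpencils}, $E$ is mobile. Theorem \ref{thm:mobile} and Lemma \ref{lem:sheaves} now give the assertions on $\GG(E)$ and on $H^0(X,E)$.

Finally, for $m\gg0$ the sheaf $\cG_m\otimes\cF_m$ is the tensor product of a globally generated sheaf and a very ample line bundle. So its global sections embed $\bP(\cG_m\otimes\cF_m)$. Since $\nu$ is an isomorphism, $\theta$ is the restriction of this embedding to $\RR(\cG,\cF)$. Its image is $\RR(E)$ by Proposition \ref{prop:finite}.
\end{proof}

\section{Stable rank-two bundles on curves}\label{sec:curves}

The pairs $(V,K)$ defined by vector bundles all occur already on curves.

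\begin{thm}\label{thm:curves}
For every vector bundle $E$ on $X$, there is a stable rank-two bundle on a smooth connected curve which defines an isomorphic pair $(V,K)$. In particular, it has the same resonance variety, the same scheme $\GG(V,K)$ and the same Koszul module.
\end{thm}

\begin{proof}
We make four replacements, none of which changes the pair.

\emph{Rank two.} Adding the inverse of an ample line bundle, we may assume that $E$ has rank at least two. Let $\cQ$ be the universal quotient bundle on $\Gr(E,2)$. The direct images on $X$ of $\cQ$ and $\bigwedge^2\cQ$ are $E$ and $\bigwedge^2E$, compatibly with wedge products. So we may replace $(X,E)$ by $(\Gr(E,2),\cQ)$.

\emph{Dimension one.} Suppose $\dim X\ge2$, and let $D$ be a smooth, sufficiently ample divisor. By Serre duality and vanishing,
\[
H^0(E(-D))=H^1(E(-D))=H^0((\det E)(-D))=0.
\]
Restriction to $D$ is then bijective on $H^0(E)$ and injective on $H^0(\det E)$. By induction, we may assume that $X$ is a curve.

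\emph{Large genus.} Let $f:C\to X$ be a smooth double cover with $f_*\cO_C=\cO_X\oplus B^{-1}$ and $\deg B\gg0$. Then $F=f^*E$ has the same sections as $E$, and it defines the same pair. Consider the Segre invariant
\[
s(F)=\deg F-2\max\{\deg L:\ L\subseteq F\text{ a line subbundle}\}.
\]
A fixed embedding of $E$ in a sum of line bundles shows that $s(F)\ge-k$, for some $k\ge0$ independent of $B$. The degree of $F$ does not depend on $B$, while the genus of $C$ tends to infinity. So we may assume that $C$ is not rational and that $h^1(F)\ge k+3$.

\emph{Stability.} A point $x\in C$ and a line $\lambda$ in the fibre of $F$ at $x$ determine an elementary modification $F\subset F'$, which allows a simple pole at $x$ in the direction $\lambda$. By Serre duality, $H^1(F')^\vee$ consists of the sections of $F^\vee\otimes\omega_C$ which vanish on $\lambda$. If $h^1(F)>0$ and $(x,\lambda)$ is general, then $h^1(F')=h^1(F)-1$, and so $H^0(F')=H^0(F)$. As the two bundles agree generically, they define the same pair. We may therefore perform up to $k+3$ general modifications.

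When a line subbundle of $F$ is saturated in $F'$, its degree increases by one if it passes through $\lambda$, and is unchanged otherwise. So a general modification increases $s$ by one, provided that there are only finitely many line subbundles of maximal degree. This holds if $s<0$, when there is exactly one. It also holds if $s=0$, unless the bundle is of the form $L\oplus L$. Thus we reach either a stable bundle in at most $k+1$ steps, or a bundle $L\oplus L$ in at most $k$ steps.

In the latter case, modify at three general points, in three distinct constant directions. A constant subbundle then has degree at most $\deg L+1$. Any other line subbundle of $L\oplus L$ has degree at most $\deg L-2$, since $C$ is not rational, so it too ends with degree at most $\deg L+1$. The resulting bundle has slope $\deg L+\frac32$, and hence is stable.
\end{proof}

\section{The classification and its consequences}\label{sec:class}

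\subsection{Resonance of vector bundles}
We can now answer Question \ref{ques:main}.

\begin{thm}\label{thm:classification}
All varieties and schemes in this statement are non-empty.
\begin{itemize}
\item[(i)] A normal variety is isomorphic to the resonance variety of a vector bundle if and only if it is an abelian Segre scroll. The ``if'' part holds without normality.
\item[(ii)] An irreducible variety is birational to a component of the resonance variety of a vector bundle if and only if it is birational to $Y\times\PP^k$, where $k\ge1$ and $Y$ is an irreducible subvariety of an abelian variety.
\item[(iii)] A scheme is isomorphic to $\GG(E)$ for a mobile bundle $E$ if and only if it is isomorphic to $\Gr(\cG,2)\times_A\bP(\cF)$, for coherent sheaves $\cG,\cF$ on an abelian variety $A$.
\end{itemize}
All these varieties, birational types and schemes are also realized by stable rank-two bundles, not necessarily mobile, on smooth curves.
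\end{thm}

\begin{proof}
The conditions are necessary by Theorems \ref{thm:structure} and \ref{thm:mobile}, together with \S\ref{subsec:scrolls}. They are sufficient by Theorem \ref{thm:realization}, which for (ii) we apply to $\cG=\cO_Y^{\oplus(k+1)}$ and $\cF=\cO_Y$. The last assertion follows from Theorem \ref{thm:curves}.
\end{proof}

For scrolls over a base without rational curves, the criterion depends only on the base.

\begin{cor}
Let $Z$ be a connected normal variety containing no rational curves, and let $\cU$ be a rank-two vector bundle on $Z$. Then $\bP(\cU)$ is isomorphic to the resonance variety of a vector bundle if and only if $Z$ embeds in an abelian variety.
\end{cor}

\begin{proof}
If $Z\subseteq A$, take $\cG=\cU$ and $\cF=\cO_Z$.

Conversely, suppose that $\bP(\cU)\cong\RR(\cG,\cF)$, and let $Y$ be its reduced image in $A$. The only rational curves in $\bP(\cU)$ are the fibres over $Z$, and they are pairwise disjoint. So each fibre $\PP^a\times\PP^b$ over $Y$ is one of these curves. It follows that $\cG|_Y$ and $\cF|_Y$ are locally free, of ranks two and one. Thus $\bP(\cU)$ is a $\PP^1$-bundle over both $Z$ and $Y$, with the same fibres, and hence $Z\cong Y$.
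\end{proof}

There is no local restriction on the linear section.

\begin{cor}\label{cor:murphy}
For every non-empty closed subscheme $Z$ of an abelian variety, there is a stable rank-two bundle $E$ on a smooth curve with
\[
\GG(E)\cong Z\qquad\text{and}\qquad\RR(E)\cong Z_{\mathrm{red}}\times\PP^1.
\]
In particular, every pointed scheme of finite type over $\CC$ is \'etale locally isomorphic to such a scheme $\GG(E)$ at one of its points.
\end{cor}

\begin{proof}
Apply Theorems \ref{thm:realization} and \ref{thm:curves} with $\cG=\cO_Z^{\oplus2}$ and $\cF=\cO_Z$. For the last assertion, represent the given germ by a point of a closed subscheme $Z_0\subseteq\PP^g$. Choose a finite morphism from a $g$-dimensional abelian variety to $\PP^g$ which is \'etale over this point, and let $Z$ be the preimage of $Z_0$.
\end{proof}

\subsection{Comparison with arbitrary pairs}
The following elementary construction shows that Theorem \ref{thm:structure} is a real restriction, even for smooth resonance varieties partitioned into lines.

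Let $I\subseteq\Sym U$ be an ideal generated by quadrics, with zero set $Z\subseteq\PP U^\vee$. Put $V=U\otimes\CC^2$ and
\begin{equation}\label{eq:KI}
K_I:=\big(\textstyle\bigwedge^2U\otimes\Sym^2\CC^2\big)\oplus\big(I_2\otimes\bigwedge^2\CC^2\big)\subseteq\bigwedge^2V.
\end{equation}
Then $K_I^\perp\cong I_2^\perp\subseteq\Sym^2U^\vee$, and a symmetric tensor of rank $r$ corresponds to a bivector of rank $2r$. The decomposable elements of $K_I^\perp$ are therefore the squares $u^2$ with $[u]\in Z$, and
\[
\RR(V,K_I)=Z\times\PP^1
\]
in its Segre embedding.

\begin{exmp}
If $Z$ is a $K3$ surface cut out by three quadrics in $\PP^5$, then $\RR(V,K_I)$ has irregularity zero and is not rational. By Corollary \ref{cor:regular}, it is not even birational to a component of the resonance of a vector bundle.

If $Z$ is a smooth conic, then $\RR(V,K_I)$ is $\PP^1\times\PP^1$ embedded by $\cO(2,1)$. The abstract surface is an abelian Segre scroll, but Corollary \ref{cor:regular} shows that this embedding does not come from a vector bundle.
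\end{exmp}

In \cite{AFRS2} it is proved that $\reg W(V,K)\le\dim V-3$ when the resonance is strongly isotropic, and the authors ask for a bound valid for all pairs. The pairs \eqref{eq:KI} show that any such bound is at least doubly exponential. Recall that $W(V,K)$ is the cokernel of the Koszul differential
\[
\textstyle\bigwedge^3V\otimes\Sym V\longrightarrow(\bigwedge^2V/K)\otimes\Sym V,
\]
with its generators in degree zero.

\begin{prop}
We have $\reg W(V,K_I)\ge\reg I-3$ whenever $0\ne I_2\ne\Sym^2U$. Consequently, there are a constant $c>0$ and pairs with $n=\dim V$ arbitrarily large such that $\reg W(V,K)\ge2^{2^{cn}}$.
\end{prop}

\begin{proof}
Write $V=U_1\oplus U_2$, with $U_i\cong U$. The module $W=W(V,K_I)$ is bigraded and generated by the image of $U_1\otimes U_2$. So the part of $U_2$-degree one of its minimal resolution is the minimal resolution, over $P=\Sym U_1$, of the part $W'\subseteq W$ of $U_2$-degree one.

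Let $\mathfrak m\subset P$ be the irrelevant ideal. The Koszul relations from $\bigwedge^2U_1\otimes U_2$ present $\mathfrak m\otimes U_2$. Hence $W'$ is the quotient of $\mathfrak m\otimes U_2$ by the submodule generated by
\[
K_I\cap(U_1\otimes U_2)=\textstyle\bigwedge^2U\oplus I_2.
\]
The first summand generates the kernel of the multiplication map $\mathfrak m\otimes U\to\mathfrak m^2$. Thus $W'\cong(\mathfrak m^2/I)(2)$, and
\[
\reg I\le\max\{2,\ \reg(\mathfrak m^2/I)+1\}\le\reg W+3.
\]
By Koh \cite{Ko}, for every $r$ there is an ideal generated by quadrics in $O(r)$ variables which has a minimal first syzygy of degree at least $2^{2^{r-1}}$. This gives the second assertion.
\end{proof}

\end{document}
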